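\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hN}{\hat N}

\begin{document}

\title{Steering an interacting chain to any energy density and probing many-body mobility edges through number-conserving dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A many-body mobility edge (MBME) would divide the spectrum of an interacting system into thermal and many-body localized (MBL) parts. Hu, Yang and Wang found numerically, for three particles on nine sites, that a number-conserving bond dissipation can favor either part. Here we dress the bond dissipation with the Hamiltonian and prove a stronger effect at every system size. For any finite-range chain, including the interacting quasiperiodic $t_1-t_2$ model, the steady state at fixed particle number is unique and commutes with the Hamiltonian. It can be placed at any energy density inside the spectrum, with exponentially small weight elsewhere, and every initial state reaches it in polynomial time. The main step is to show that, at any fixed filling and nonzero temperature, the dissipative gap of a chain of length $L$ has the diffusive scaling $L^{-2+o(1)}$. If a MBME exists, dissipation therefore induces a complete transition across it in the thermodynamic limit, and a two-time density measurement locates it.
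\end{abstract}
\maketitle

\section{Introduction}

Disorder or a quasiperiodic potential can prevent an isolated interacting system from thermalizing~\cite{Basko,review}. Whether thermal and many-body localized (MBL) eigenstates can coexist at different energy densities is still disputed. Finite-size numerics support such a many-body mobility edge (MBME)~\cite{Luitz}, while an argument based on mobile thermal bubbles opposes it~\cite{noME}. Localization below a nonzero energy density has been proved for certain models that are not geometrically local~\cite{YNL}. An experimental test requires large systems prepared at a chosen energy density, for example by a quench from a ground state~\cite{Naldesi}.

Engineered dissipation can remove the need for a special initial state. The bond dissipation of Diehl et al.~\cite{Diehl} has been applied to disordered chains~\cite{Yusipov}, and it can select either side of a single-particle mobility edge~\cite{Liu}. Hu, Yang and Wang~\cite{HYW} extended this to the interacting $t_1-t_2$ model. They found that the steady state lies mostly in the thermal or in the MBL region according to a sign in the jump operator, and proposed to use this to detect the MBME. Their steady states were computed for $L=9$ sites and $N=3$ particles. Their evidence at larger sizes concerns the two extreme eigenstates of the Hamiltonian. It does not determine the energy of the steady state, its width, or the time needed to reach it.

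Rigorous results are available when the bath may exchange particles with the chain. Quasi-local Lindbladians with an exact Gibbs steady state~\cite{Park,CKG,DLL} can have a size-independent gap in one dimension at every temperature~\cite{BC}, and logarithmic mixing times were established recently~\cite{Kim,ChenDing,RF}. These results do not cover number-conserving dissipation, which must transport particles across the system. For classical lattice gases with good mixing properties, conservation leads to a gap of order $L^{-2}$~\cite{LuYau,QY,CM}. We know of no earlier polynomial bound for general noncommuting chains at finite temperature and fixed particle number.

In this work we prove such a bound, with the optimal dynamical exponent $2$. It turns the two-way selection of Ref.~\cite{HYW} into continuous control of the energy density, valid for all sizes, fillings and interaction strengths. The cost is that the jump operators become quasi-local and depend on the Hamiltonian. We do not prove that a MBME exists. Our two theorems are unconditional, and the corollaries state what follows if it does.

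\section{Models and Results}

\subsection{The $t_1-t_2$ model and general chains}

The model of Ref.~\cite{HYW} describes spinless fermions on an open chain,
\begin{equation}
H=-\sum_j\big(t_1c_{j+1}^\dagger c_j+t_2c_{j+2}^\dagger c_j+{\rm H.c.}\big)+U\sum_jn_jn_{j+1}+2\lambda\sum_j\cos(2\pi\vartheta j+\phi)\,n_j ,
\label{H}
\end{equation}
with $\vartheta$ irrational. We treat every Hamiltonian $H=\sum_{j=1}^Lh_j$ in which $h_j$ acts on the sites $j,\dots,j+R$ and commutes with $\hN=\sum_jn_j$. The energy unit is chosen so that $\|h_j\|\le1$. No translation invariance is assumed. We work in a sector with $0<N<L$ particles, whose eigenvalues are $E_\alpha\in[Le_{\min},Le_{\max}]$, with both ends attained.

The control parameter will be a real number $\beta$ of either sign, with $|\beta|\le\beta_0$ for an arbitrary fixed $\beta_0$. Positive constants $C,c$ may change from line to line. They depend only on $R$, $\beta_0$ and any displayed subscript. We write $x\asymp y$ for $cy\le x\le Cy$.

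\subsection{Dissipation-induced transition at arbitrary size}

The jump operators of Ref.~\cite{HYW} are
\begin{equation}
O_j^\pm=(c_j^\dagger\pm c_{j+1}^\dagger)(c_j\mp c_{j+1}).
\label{bare}
\end{equation}
On an isolated bond with $H=-t_1(c_1^\dagger c_2+{\rm H.c.})$, they lower and raise the energy by $2t_1$, and
\begin{equation}
e^{-\beta H/4}\,n_1\,e^{\beta H/4}=\tfrac12\hN+\tfrac14\big(e^{\beta t_1/2}O_1^++e^{-\beta t_1/2}O_1^-\big).
\end{equation}
Up to normalization, the two choices in Eq.~(\ref{bare}) are thus the limits $\beta\to\pm\infty$ of a density operator dressed by a single bond. We keep $\beta$ finite and dress with the full Hamiltonian.

Let $A_a$ run over the operators $n_j$ and $c_j^\dagger c_{j+1}+{\rm H.c.}$, and write $X(u)=e^{i\beta uH}Xe^{-i\beta uH}$. Define
\begin{equation}
O_a=e^{-\beta H/4}A_ae^{\beta H/4},\qquad
\Lambda_a=\int_0^\infty\frac{(O_a^\dagger O_a)(u)-(O_a^\dagger O_a)(-u)}{\sinh2\pi u}\,du .
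\end{equation}
The state evolves by
\begin{equation}
\frac{d\rho}{dt}=-i[H,\rho]+\mathcal D[\rho],\qquad
\mathcal D[\rho]=\Gamma\sum_a\Big(O_a\rho O_a^\dagger-\tfrac12\{O_a^\dagger O_a,\rho\}-i[\Lambda_a,\rho]\Big),
\label{master}
\end{equation}
with any $\Gamma>0$. This is the known detailed-balance construction~\cite{Park,CKG,DLL}, applied to number-conserving couplings. The operators $O_a$ and $\Lambda_a$ conserve $\hN$, are bounded uniformly in $L$, and have exponentially decaying tails (Appendix~\ref{appA}).

Let $\rho_\beta\propto e^{-\beta H}$ be the normalized Gibbs state of the $N$-particle sector, and let $e_\beta=\Tr(\rho_\beta H)/L$.

\begin{theorem}\label{T1}
The following hold for all $L$ and $N$.

(i) For every $\varepsilon>0$ and every initial state of the sector,
\begin{equation}
\|\rho(t)-\rho_\beta\|_1\le\exp\big(CL-c_\varepsilon\Gamma t/L^{2+\varepsilon}\big).
\end{equation}

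(ii) The eigenstates with $|E_\alpha/L-e_\beta|\ge\delta$ have total weight at most $C\sqrt L\,e^{-c\delta^2L}$ in $\rho_\beta$.

(iii) For $\zeta>0$, every $e\in[e_{\min}+\zeta,e_{\max}-\zeta]$ equals $e_\beta$ for some $|\beta|\le(\ln2)/\zeta$.
\end{theorem}

Part (i) is derived in Appendix~\ref{appA} from Theorem~\ref{T2} below. Parts (ii) and (iii) are equilibrium statements and are proved in Appendix~\ref{appE}. Placing $e_\beta$ at the center of a given interval yields the transition.

\begin{corollary}
Suppose that, for large $L$, the eigenstates in one fixed interval of energy densities inside the spectrum are thermal and those in another are localized. For either interval there is a bounded choice of $\beta$ such that every initial state, after a time $C_\varepsilon L^{3+\varepsilon}/\Gamma$, has weight at least $1-Ce^{-cL}$ in that interval. The constants also depend on the interval.
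\end{corollary}

Changing $\beta$ thus moves the chain from one region to the other, in either direction. Because $[\rho_\beta,H]=0$, the steady state does not change when the dissipation is removed, and no averaging over off-diagonal elements is needed.

\subsection{Dependence on the system size}

The relaxation rate is controlled by the Kubo-Martin-Schwinger inner product $\av{X,Y}_\beta=\Tr(\rho_\beta^{1/2}X^\dagger\rho_\beta^{1/2}Y)$. Appendix~\ref{appA} shows that the Heisenberg generator $\mathcal D^\dagger$ is self-adjoint in it, with
\begin{equation}
-\av{X,\mathcal D^\dagger X}_\beta=\Gamma\sum_a\int_{-\infty}^\infty\frac{\|[A_a(u),X]\|_\beta^2}{\cosh2\pi u}\,du .
\label{dirichlet}
\end{equation}
The dissipative gap $\Delta$ is the minimum of this expression over operators on the sector with $\Tr(\rho_\beta X)=0$ and $\|X\|_\beta=1$.

\begin{theorem}\label{T2}
For every $\varepsilon>0$ and all $0<N<L$, one has $\Delta\ge c_\varepsilon\Gamma L^{-2-\varepsilon}$. If $\nu\le N/L\le1-\nu$ with $\nu>0$, one also has $\Delta\le C_\nu\Gamma L^{-2}$.
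\end{theorem}

The exponent is independent of temperature, interaction and potential. In particular, localization of the eigenstates can affect the prefactor but not the exponent.

To prove the lower bound we divide the chain into $K$ blocks. Simply cutting the $K-1$ bonds between them would cost a factor $C^K$, which is too much. Instead we approximate the inner product, within a factor $2$, by a positive mixture of inner products that factorize exactly across randomly placed cuts (Appendix~\ref{appB}). The remaining variables, namely the cut positions and the block particle numbers, are classical. For long blocks the particle numbers become Gaussian or Poissonian (Appendix~\ref{appC}), and equilibrating them costs only $CK^2$. The relaxation time therefore obeys a recursion of the form $\tau(L)\le CK^2\tau(4L/K)$ with $C$ independent of $K$, and a large $K$ gives the exponent $2+\varepsilon$ (Appendix~\ref{appD}). The upper bound follows from a long-wavelength density modulation (Appendix~\ref{appE}).

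\subsection{Locating the MBME}

A mixture of localized eigenstates need not look localized in static averages, so we use a dynamical probe. Prepare $\rho_\beta$ with $e_\beta=e$ and remove the dissipation. Measure $Z_j=2n_j-1$ on one site, wait a time $t$, and measure it again. The mean product of the outcomes is $F_j(t)={\rm Re}\,\Tr(\rho_\beta e^{iHt}Z_je^{-iHt}Z_j)$. For a nondegenerate spectrum, its long-time average $\overline{F_j}$ gives
\begin{equation}
Q(e)=\frac1L\sum_j\Big[\overline{F_j}-(\Tr\rho_\beta Z_j)^2\Big]=\frac1L\sum_j\Var_\alpha(Z_j^\alpha),
\end{equation}
where $Z_j^\alpha=\av{\alpha|Z_j|\alpha}$ and $\alpha$ is drawn with its Gibbs weight.

Fix $e$ strictly inside the spectrum, and consider the eigenstates with $|E_\alpha/L-e|\le L^{-1/3}$. We call $e$ \emph{thermal} if there is a profile $z_j$, depending on $L$, such that $L^{-1}\sum_j(Z_j^\alpha-z_j)^2\to0$ uniformly over these states. We call $e$ \emph{localized with strength} $q>0$ if, in every nonempty unit energy shell in this range, the site-averaged variance of $Z_j^\alpha$ among the eigenstates is at least $q$. These conditions express eigenstate thermalization and its failure.

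\begin{corollary}
As $L\to\infty$, $Q(e)\to0$ if $e$ is thermal, and $\liminf Q(e)\ge qe^{-\beta_0}$ if $e$ is localized with strength $q$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T1}(ii), the weight outside the range tends to zero. This proves the first claim. Within a unit shell the Gibbs weights differ by at most a factor $e^{\beta_0}$, so the conditional variance is at least $e^{-\beta_0}$ times the uniform one. The law of total variance gives the second claim.
\end{proof}

A scan of $\beta$ therefore reveals a MBME as the onset of $Q$, with an energy-density resolution of order $\sqrt{\ln L/L}$.

\section{Conclusion}

A dressed, number-conserving bond dissipation drives every initial state of a finite-range chain to any chosen energy density inside its spectrum. The weight outside the target window is exponentially small, and the dissipative gap has the diffusive exponent $2$. Whenever a MBME exists, this gives a complete and reversible version, at arbitrary size, of the transition observed in Ref.~\cite{HYW}. It remains open whether $\varepsilon$ can be removed from Theorem~\ref{T2}, and whether the preparation time can be lowered from $L^{3+\varepsilon}$ to nearly $L^2$. Our results do not determine the large-size steady state of the undressed operators (\ref{bare}).

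\appendix

\section{Locality, steady state and relaxation}\label{appA}

A Jordan-Wigner transformation maps number-conserving operators on an interval to spin operators on the same interval. We use the spin language from now on. To \emph{cut} a bond is to delete every $h_j$ whose interval $[j,j+R]$ contains that bond. Our class of chains is closed under cutting and under the particle-hole transformation.

We use three known locality estimates, none of which needs translation invariance. The first two are due to Araki~\cite{Araki}; see also Refs.~\cite{BCP,PP}. The third is the Lieb-Robinson bound~\cite{LR}. Truncation at distance $m$ means keeping only the terms of $H$ within $m$ sites of the operator or cut concerned. Let $|z|\le\beta_0$, and let $A$ act on a fixed number of consecutive sites, on which the constants may depend.
\begin{itemize}
\item[(L1)] $\|e^{zH}Ae^{-zH}\|\le C\|A\|$, and truncation changes this operator by at most $Ce^{-m}\|A\|$.
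\item[(L2)] If $H'$ is $H$ with one bond cut and $E=e^{-zH}e^{zH'}$, then $\|E^{\pm1}\|\le C$, and truncation changes $E$ by at most $Ce^{-m}$.
\item[(L3)] Truncation changes $A(u)$ by at most $Ce^{C|u|-m}\|A\|$.
\end{itemize}
The quasi-locality of $O_a$ follows from (L1). That of $\Lambda_a$ then follows from the Lieb-Robinson bound, since its integrand is regular at $u=0$ and decays exponentially in $u$.

We next verify Eq.~(\ref{dirichlet}), which goes back to Ref.~\cite{Park}. Decompose $A_a=\sum_\nu A_\nu$ with $[H,A_\nu]=\nu A_\nu$, so that $A_\nu^\dagger=A_{-\nu}$ and $O_a=\sum_\nu e^{-\beta\nu/4}A_\nu$. The adjoint of $\partial_\nu=[A_\nu,\cdot\,]$ in $\av{\cdot,\cdot}_\beta$ is
\begin{equation}
\partial_\nu^*Y=e^{-\beta\nu/2}A_\nu^\dagger Y-e^{\beta\nu/2}YA_\nu^\dagger .
\end{equation}
With $y=\beta(\nu'-\nu)/4$, the integral in Eq.~(\ref{dirichlet}) is the quadratic form of $\sum_{\nu\nu'}\partial_\nu^*\partial_{\nu'}/(2\cosh y)$. Apply this operator to $X$, and relabel $(\nu,\nu')\to(-\nu',-\nu)$ in the terms containing $e^{\beta\nu/2}$. The result is
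\begin{equation}
\sum_{\nu\nu'}e^{-\beta(\nu+\nu')/4}\Big(\tfrac12\{A_\nu^\dagger A_{\nu'},X\}-A_\nu^\dagger XA_{\nu'}+\tfrac12\tanh y\,[A_\nu^\dagger A_{\nu'},X]\Big).
\end{equation}
Since $\int_0^\infty\sin(4yu)/\sinh(2\pi u)\,du=\frac14\tanh y$, the last term equals $-i[\Lambda_a,X]$. Summing over $a$ gives $-\mathcal D^\dagger X/\Gamma$, as claimed. As $\mathcal D^\dagger$ is self-adjoint and annihilates the identity, $\rho_\beta$ is stationary.

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
The map $i[H,\cdot\,]$ is anti-self-adjoint in $\av{\cdot,\cdot}_\beta$. Hence an observable with zero mean evolves under Eq.~(\ref{master}) with $\|X_t\|_\beta\le e^{-\Delta t}\|X\|_\beta$. Subtracting the mean does not increase $\|X\|_\beta$, and $\|X\|_\beta\le\|X\|\le\|\rho_\beta^{-1}\|^{1/2}\|X\|_\beta$. Since $\|\rho_\beta^{-1}\|\le e^{CL}$, duality gives $\|\rho(t)-\rho_\beta\|_1\le e^{CL-\Delta t}$. Now apply Theorem~\ref{T2}.
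\end{proof}

The tails of the jump operators need not be implemented exactly. Truncating $O_a$ and $\Lambda_a$ at distance $m$ changes the generator by at most $C\Gamma Le^{-cm}$. The exact evolution halves all trace distances in a time $C_\varepsilon L^{3+\varepsilon}/\Gamma$. Duhamel's formula over successive intervals of this length then bounds the late-time error by $C_\varepsilon L^{4+\varepsilon}e^{-cm}$. A range $m=O(\ln L)$ thus gives any inverse-polynomial accuracy.

\section{Cutting the chain}\label{appB}

In Appendices~\ref{appB}--\ref{appD} we absorb $\beta$ into $H$.

\begin{lemma}\label{Lcut}
Let $H_0$ be obtained from $H$ by $r$ cuts. Put $W=e^{-zH}$ and $W_0=e^{-zH_0}$, with $z=\frac12$ or $1$. Then $C^{-r}W_0\le W\le C^rW_0$. If the cuts are more than $2m$ apart and $\eta=C^re^{-m}\le\frac12$, then
\begin{equation}
(1-\eta)W'\le W\le(1+\eta)W',\qquad W'=W_0^{1/2}\,b_1\cdots b_r\,W_0^{1/2},
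\end{equation}
where $b_i$ conserves $\hN$, acts within $m$ sites of cut $i$, and obeys $c\le b_i\le C$.
\end{lemma}

\begin{proof}
Making the cuts one at a time gives $W^{1/2}=EW_0^{1/2}$ with $E=E_1\cdots E_r$ and each $E_i$ as in (L2). Thus $W=W_0^{1/2}E^\dagger EW_0^{1/2}$, which proves the first claim. Let $F_i$ be the truncation of $E_i$ and $F=\prod_iF_i$. By (L2), $\|F_i^{\pm1}\|\le C$ and $\|EF^{-1}-1\|\le C^re^{-m}$. The $F_i$ have disjoint supports, so we may take $b_i=F_i^\dagger F_i$.
\end{proof}

We apply this on a doubled space. There $B_i$ denotes either $b_i\otimes b_i$ on two copies of the chain, or the map $X\mapsto b_iXb_i$ on operators with the Hilbert-Schmidt inner product. In both cases the $B_i$ commute, and $2\kappa\le B_i\le1/\kappa$ for a constant $\kappa>0$. Writing $B_i=\kappa+(B_i-\kappa)$ for $i=1,2,\dots$ in turn gives
\begin{equation}
\prod_{i=1}^rB_i=\sum_{i=1}^rT_i+T_*,\qquad
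T_i=\kappa\prod_{l<i}(B_l-\kappa)\prod_{l>i}B_l,\qquad
0\le T_*=\prod_i(B_i-\kappa)\le(1-\kappa^2)^r\prod_iB_i .
\label{split}
\end{equation}
Each $T_i$ lies between $\kappa^r$ and $\kappa^{-r}$ and \emph{factorizes across cut $i$}. This step follows the idea of the Fortuin-Kasteleyn expansion~\cite{FK}. A different positive decomposition of one-dimensional Gibbs states appears in Ref.~\cite{Bakshi}.

A first consequence is clustering. Stronger decay is known for bounded interactions~\cite{KK,BC}, but we need uniformity in an unbounded chemical potential.

\begin{lemma}\label{Lclust}
Let $\av{\cdot}$ be the average in $\rho\propto e^{-H+\mu\hN}$. If $A$ and $A'$ act on opposite sides of an interval of $d$ sites, then for all real $\mu$,
\begin{equation}
|\av{AA'}-\av A\av{A'}|\le Ce^{-cd^{1/3}}\|A\|\,\|A'\| .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $d$ is large. Place $r=\lfloor d^{1/3}\rfloor$ cuts in the interval, with $m=\lfloor r^2/3\rfloor$ and $z=1$. All operators in Lemma~\ref{Lcut} commute with $\hN$, so $\rho$ is within $C\eta$ in trace norm of $\rho'\propto e^{\mu\hN}W'$. The covariance in $\rho'$ is
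\begin{equation}
\tfrac12\Tr\big[(\rho'\otimes\rho')(A\otimes1-1\otimes A)(A'\otimes1-1\otimes A')\big].
\end{equation}
Insert Eq.~(\ref{split}). The term $T_i$ is a product across cut $i$, and its left factor is invariant under exchange of the two copies. Since $A\otimes1-1\otimes A$ is odd under this exchange, the term contributes zero. The term $T_*$ is positive and has weight at most $(1-\kappa^2)^r$.
\end{proof}

\section{Statistics of the particle number}\label{appC}

Consider a chain of $\ell$ sites in the state $\rho\propto e^{-H+\mu\hN}$. Let $P_n$ project onto $\hN=n$, and put
\begin{equation}
p(n)=\av{P_n},\qquad\bar n=\av\hN,\qquad\sigma^2=\ell e^{-|\mu|},\qquad s=1+\sigma .
\end{equation}

\begin{lemma}\label{Lnum}
(a) $\Var\,\hN\asymp\min(\bar n,\ell-\bar n)\asymp\sigma^2$.

(b) $p(n)\le Cs^{-1}e^{-|n-\bar n|/s}$.

(c) Take a sequence of chains and chemical potentials with $\ell\to\infty$. Let $Y_1,Y_2$ be uniformly bounded, and uniformly approximable in norm by number-conserving operators on boundedly many sites at the left and right end, respectively. Then
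\begin{equation}
\sum_n\big|\av{Y_1Y_2P_n}-\av{Y_1}\av{Y_2}\gamma(n)\big|\to0
\end{equation}
in each of two cases. If $\sigma\to\infty$, $\gamma$ is the Gaussian density with the mean and variance of $\hN$. If $\sigma$ is bounded and $\mu\le0$, $\gamma$ is the Poisson law with mean $\bar n$.

(d) Take two independent, sufficiently long chains with the same $\mu$ and lengths within a factor $2$. If their total mean particle number is an integer $n$, the total equals $n$ with probability at least $c/s$.
\end{lemma}

\begin{proof}
By the particle-hole transformation we may take $\mu\le0$. Cutting both bonds of a site $x$ and using Lemma~\ref{Lcut} gives $\av{n_x}\asymp e^\mu$ and $\av{1-n_x}\asymp1$.

We use a birth-death identity in the spirit of the Stein-Chen method~\cite{SteinChen}. Write $n_x=S_x^+S_x^-$ and $g_x=e^HS_x^-e^{-H}S_x^+$. Let $Y$ conserve $\hN$. Define $\hN'=\sum_xn_x$ and $\hat B=e^\mu\sum_xg_x$, with both sums over sites outside the support of $Y$. Cyclicity of the trace and $S_x^-\rho S_x^+=e^\mu\rho g_x$ give, for any function $F$,
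\begin{equation}
\av{\hN'YF(\hN)}=\av{\hat BYF(\hN+1)} .
\label{bd}
\end{equation}
In the same way $\av{\hat B}=\av{\hN'}=:\bar n'$. By (L1) and Lemma~\ref{Lclust}, the covariances of the $g_x$ are summable, so
\begin{equation}
\av{(\hat B-\bar n')(\hat B-\bar n')^\dagger}\le Ce^{2\mu}\ell=Ce^\mu\sigma^2 .
\label{varB}
\end{equation}

(a) Take $Y=1$ and $F(n)=n-\bar n$. Then $\Var\,\hN=\bar n+\av{(\hat B-\bar n)(\hN-\bar n)}$, so $|\Var\,\hN-\bar n|\le C\sigma(\Var\,\hN)^{1/2}$. Since $\bar n\asymp\sigma^2$, both bounds follow.

(b) Let $p_Y(n)=\av{YP_n}$. Equation~(\ref{bd}), with $F$ the indicator of $n+1$, reads
\begin{equation}
\bar n'\,[p_Y(n+1)-p_Y(n)]=\av{(\hat B-\bar n')YP_n}-\av{(\hN'-\bar n')YP_{n+1}} .
\end{equation}
Sum the absolute values over $n$. In each term on the right, the phases combine with the projectors into a unitary. The Cauchy-Schwarz inequality therefore gives
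\begin{equation}
\sum_n|p_Y(n+1)-p_Y(n)|\le C\|Y\|/\sigma .
\label{BV}
\end{equation}
This holds always for $Y=1$, and for large $\sigma$ if $Y$ acts on boundedly many sites. In particular $p(n)\le C/s$ for every $\mu$. Now use
\begin{equation}
p_\mu(n)=p_{\mu+t}(n)\,e^{-t(n-\bar n)}\av{e^{t(\hN-\bar n)}}_\mu,\qquad t=\pm1/s .
\end{equation}
By (a), the logarithm of the last factor is at most $Ct^2\sigma^2\le C$. This proves (b).

(c) Since $|p_Y(n)|\le\|Y\|p(n)$, we may assume that $Y=Y_1Y_2$ acts on boundedly many sites.

Suppose first that $\sigma$ is bounded, so that $e^\mu\to0$. Equations~(\ref{bd}) and (\ref{varB}) give $(n+1)p(n+1)-\bar np(n)\to0$. As $\bar n$ is bounded, $p$ approaches the Poisson law. The supports of $Y_1$ and $Y_2$ are empty with probability tending to one, and each $Y_i$ acts on the empty state as a scalar. The claim follows.

Suppose now that $\sigma\to\infty$, and put $\xi=(\hN-\bar n)/\sigma$. By Eq.~(\ref{BV}) and (b), the functions $x\mapsto\sigma p_Y(\lfloor\bar n+\sigma x\rfloor)$ have uniformly bounded variation and uniformly exponential tails. They are thus precompact in $L^1$, and it suffices to identify the limits of their Fourier transforms.

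Fix $k$. Omit $\lceil\sqrt\sigma\rceil$ sites at both ends and at $k-1$ equally spaced places. Let $\xi_i$ be the centered particle number of the $i$th remaining piece, divided by $\sigma$. Then $\|\xi-\sum_i\xi_i\|\to0$, and Lemma~\ref{Lclust} gives
\begin{equation}
\av{Y_1Y_2e^{i\theta\xi}}=\av{Y_1}\av{Y_2}\prod_{i=1}^k\av{e^{i\theta\xi_i}}+o(1).
\end{equation}
Cutting out one piece changes probabilities by a bounded factor, so (b) yields $\limsup\av{|\xi_i|^3}\le Ck^{-3/2}$. For fixed $\theta$, the product is therefore $\exp(-\frac12\theta^2\sum_i\av{\xi_i^2})+O(k^{-1/2})$. Since $k$ is arbitrary, every subsequential limit is $\lim\av{Y_1}\av{Y_2}$ times the transform of a centered Gaussian that does not depend on $Y$. By (b), its variance is $\lim\av{\xi^2}$.

(d) Otherwise there is a sequence with $\ell\to\infty$ along which $s$ times the probability tends to zero. Pass to a subsequence covered by (c). In the Gaussian case, both rescaled laws are bounded and converge in $L^1$, hence in $L^2$. Their convolution then converges uniformly to a Gaussian, which is positive at its mean. In the Poisson case, $n$ is bounded and the probability approaches $e^{-n}n^n/n!$. Both cases give a contradiction.
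\end{proof}

\section{Lower bound on the gap}\label{appD}

We work on the full Fock space with the norm
\begin{equation}
\|X\|_G^2=\Tr(X^\dagger\,GX),\qquad GX=e^{-H/2}Xe^{-H/2}.
\end{equation}
On each sector it is proportional to $\|X\|_\beta^2$. For an interval $I$, let $V_I$ be the span of the operators $P_n^I\otimes Y$, where $P_n^I$ projects onto $n$ particles in $I$ and $Y$ acts outside $I$. This space is exactly the commutant of the $A_a$ supported in $I$. Indeed, commuting with the $n_j$ makes an operator diagonal on $I$, and the hoppings connect all configurations with equal particle number. We write $\dist$ for the distance in $\|\cdot\|_G$.

For an even integer $K>4$ and $k=0,\dots,K$, let $J_k$ be the set of sites within $3L/(2K)$ of $kL/K$.

\begin{lemma}\label{Lblock}
There is a constant $C$, independent of $K$, with the following property. For each $K$ there is $L_K$ such that, for all $L\ge L_K$, all $N$ and all $X=P_NXP_N$,
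\begin{equation}
\dist(X,\mathbb CP_N)^2\le CK^2\,\Sigma,\qquad\Sigma=\sum_{k=0}^K\dist(X,V_{J_k})^2 .
\end{equation}
\end{lemma}

\begin{proof}
The cases $N=0$ and $N=L$ are trivial, so let $0<N<L$.

\emph{Step 1: random cuts.} Around each point $kL/K$ with $1\le k<K$, place a zone of $r$ cuts spaced $2m+1$ apart. Let $H_0$ be the Hamiltonian with all these cuts, and $G_0$ the corresponding map. Apply Lemma~\ref{Lcut} with $z=\frac12$, and apply Eq.~(\ref{split}) in each zone. For a choice $\omega=(\omega_1,\dots,\omega_{K-1})$ of one cut per zone, define
\begin{equation}
G_\omega=G_0^{1/2}\Big(\prod_kT^{(k)}_{\omega_k}\Big)G_0^{1/2},
\end{equation}
with associated norm $\|\cdot\|_\omega$. Taking first $r$ and then $m$ large, depending on $K$ but not on $L$, gives
\begin{equation}
\tfrac12\|X\|_G^2\le\sum_\omega\|X\|_\omega^2\le2\|X\|_G^2\qquad\text{for all }X.
\label{mix}
\end{equation}
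The chosen cuts divide the chain into $K$ blocks. The map $G_\omega$ is a tensor product over these blocks, and it commutes with left and right multiplication by their particle numbers.

Let $n_1,\dots,n_K$ denote the block particle numbers, with sum $N$, and let $h_k=n_1+\dots+n_k$. Define the probability law
\begin{equation}
\pi(\omega,h)=\mathcal Z^{-1}\|P_{n_1}\otimes\dots\otimes P_{n_K}\|_\omega^2 .
\end{equation}
A function $F(\omega,h)$ defines an operator on the sector for each $\omega$. The projectors for different $h$ are orthogonal in $\|\cdot\|_\omega$, so $\sum_\omega\|F\|_\omega^2=\mathcal Z\,\mathbb E_\pi|F|^2$.

Let $\mathsf e$ and $\mathsf o$ collect the pairs $(\omega_k,h_k)$ with $k$ even and odd, respectively. Steps 3--5 will show that, for $L\ge L_K$ and all functions $f(\mathsf e)$ and $g(\mathsf o)$,
\begin{equation}
\Var_\pi f\le CK^2\,\mathbb E_\pi|f-g|^2,
\label{classical}
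\end{equation}
with $C$ independent of $K$.

\emph{Step 2: Eq.~(\ref{classical}) implies the lemma.} Fix the even labels and sum $G_\omega$ over the odd ones. The result is a tensor product over the segments $S$ into which the chosen even cuts divide the chain. In this inner product, the orthogonal projections $\Pi_S$ onto $V_S$ act on different tensor factors. Hence $1-\prod_S\Pi_S\le\sum_S(1-\Pi_S)$. The projections preserve the sector, so $f=(\prod_S\Pi_S)X$ is a function of $\mathsf e$.

For large $L$, each segment $S$ lies in its own $J_k$ with $k$ odd, whatever the labels, and then $V_{J_k}\subset V_S$. Let $X_k\in V_{J_k}$ be closest to $X$ in $\|\cdot\|_G$. Summing over the even labels and using Eq.~(\ref{mix}),
\begin{equation}
\sum_\omega\|X-f\|_\omega^2\le\sum_{k\ \rm odd}\sum_\omega\|X-X_k\|_\omega^2\le2\sum_{k\ \rm odd}\dist(X,V_{J_k})^2 .
\end{equation}
Exchanging the parities gives a function $g(\mathsf o)$ with the same bound over even $k$. Therefore $\mathcal Z\,\mathbb E_\pi|f-g|^2\le4\Sigma$, and
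\begin{equation}
\|X-(\mathbb E_\pi f)P_N\|_G^2\le4\sum_\omega\|X-f\|_\omega^2+4\mathcal Z\,\Var_\pi f\le CK^2\Sigma .
\end{equation}

\emph{Step 3: the limit of $\pi$.} Let $\varrho$ be the maximal correlation between $\mathsf e$ and $\mathsf o$. It is the second singular value of the kernel
\begin{equation}
M(\mathsf e,\mathsf o)=\frac{\pi(\mathsf e,\mathsf o)}{\sqrt{\pi(\mathsf e)\pi(\mathsf o)}} ,
\end{equation}
and $\mathbb E_\pi|f-g|^2\ge(1-\varrho^2)\Var_\pi f$. Fix $K$ and take any sequence of chains and particle numbers with $L\to\infty$. It suffices to find a subsequence on which $\lim(1-\varrho^2)\ge c/K^2$, with $c$ independent of $K$. In this step and the next, constants may depend on $K$.

Choose $\mu$ so that $\rho_0\propto e^{-H_0+\mu\hN}$ has mean particle number $N$. By the particle-hole transformation we may assume $\mu\le0$. Put $\sigma(\mu)^2=(L/K)e^{-|\mu|}$. For each $\omega$, $\rho_0$ is a product of block states $\rho_k$, with number distributions $p_k$ and means $\bar n_k(\mu)$ that sum to $N$. We have
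\begin{equation}
\pi(\omega,h)\propto\prod_{k=1}^Kw_k(\omega_{k-1},\omega_k;n_k),\qquad
w_k=\Tr\big[P_{n_k}\rho_k^{1/2}\;\mathcal T_{\rm l}\mathcal T_{\rm r}(P_{n_k}\rho_k^{1/2})\big].
\label{markov}
\end{equation}
Here $\mathcal T_{\rm l}$ and $\mathcal T_{\rm r}$ collect the factors $B_i$ and $B_i-\kappa$ at the two ends of block $k$, and equal the identity at the ends of the chain. They are bounded above and below, so $w_k\asymp p_k$.

Expanding these factors writes $w_k$ as a finite linear combination of averages $\av{\tilde b_{\rm l}\tilde b_{\rm r}b_{\rm l}b_{\rm r}P_{n_k}}$. Here $b_{\rm l}$ and $b_{\rm r}$ are products of the $b_i$ at the two ends, and $\tilde b=e^{H_0/2}be^{-H_0/2}$. By (L1), $\|[\tilde b_{\rm r},b_{\rm l}]\|\to0$, and Lemma~\ref{Lnum}(c) applies with $Y_1=\tilde b_{\rm l}b_{\rm l}$ and $Y_2=\tilde b_{\rm r}b_{\rm r}$. On a subsequence where $\sigma$ is bounded or diverges, we obtain
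\begin{equation}
\sum_n\big|w_k(\omega_{k-1},\omega_k;n)-\alpha_k(\omega_{k-1})\,\alpha_k'(\omega_k)\,\gamma_k(n)\big|\to0 .
\label{factor}
\end{equation}
The numbers $\alpha_k=\Tr[\rho_0^{1/2}\mathcal T_{\rm l}(\rho_0^{1/2})]$ and $\alpha_k'=\Tr[\rho_0^{1/2}\mathcal T_{\rm r}(\rho_0^{1/2})]$ each depend on one label and are bounded above and below. The law $\gamma_k$ can be taken independent of $\omega$, because changing $\omega$ alters a block by boundedly many sites.

Pass to a subsequence on which all these parameters converge after rescaling. In the limit, the labels are independent of each other and of $h$. There are two cases.
\begin{itemize}
\item If $\sigma$ is bounded, we may take $N$ constant. The limit law of $(n_k)$ is multinomial, with probabilities $q_k\propto\lim\bar n_k$. The finite matrix $M$ converges entry by entry.
\item If $\sigma\to\infty$, the variables $(n_k-\bar n_k)/\sigma$ become independent centered Gaussians conditioned on zero sum. We write $q_k$ for their variances before conditioning, normalized to sum to one.
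\end{itemize}
In both cases Lemma~\ref{Lnum}(a) gives $q_k\asymp1/K$, with constants that do \emph{not} depend on $K$.

\emph{Step 4: convergence of $\varrho$ in the Gaussian case.} By the nearest-neighbor form of Eq.~(\ref{markov}),
\begin{equation}
M^2=\pi(\mathsf e|\mathsf o)\,\pi(\mathsf o|\mathsf e)=\prod_{k=1}^{K-1}\pi_k,\qquad
\pi_k=\frac{w_k(n_k)\,w_{k+1}(n_{k+1})}{\sum_{\omega_k}(w_k*w_{k+1})(n_k+n_{k+1})} .
\end{equation}
Regard $\sigma^{(K-1)/2}M$ as a step-function kernel in the centered heights divided by $\sigma$. This preserves the singular values. By Eq.~(\ref{factor}) and Lemma~\ref{Lnum}(b), the rescaled $w_k$ are bounded and converge in $L^2$. Their convolutions converge uniformly to positive functions. The kernel therefore converges in $L^2$ on bounded sets to the kernel of the limit law. It remains to control its tails.

Fix $\omega$. Put $\delta_k=n_k-\bar n_k(\mu)$, so that $\sum_k\delta_k=0$, and let $\delta_*=\max_k|\delta_k|$. Since $w_k\asymp p_k$,
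\begin{equation}
\pi_k\le C\,\frac{p_k(n_k)\,p_{k+1}(n_{k+1})}{(p_k*p_{k+1})(n_k+n_{k+1})} .
\end{equation}
This ratio does not depend on the chemical potential. We evaluate it at the value $\mu_k$ for which $\bar n_k(\mu_k)+\bar n_{k+1}(\mu_k)=n_k+n_{k+1}$. Lemma~\ref{Lnum}(b) and (d) give
\begin{equation}
\pi_k\le Cs_k^{-1}e^{-cd_k/s_k},\qquad s_k=1+\sigma(\mu_k),\qquad d_k=|n_k-\bar n_k(\mu_k)| .
\label{cond}
\end{equation}
If both blocks are empty or both are full, then $\mu_k=\mp\infty$, $s_k=1$, $d_k=0$, and the bound is trivial.

Let $x_k=\bar n_k(\mu_k)-\bar n_k(\mu)$. The derivative of a mean with respect to the chemical potential is the variance. By Lemma~\ref{Lnum}(a), the corresponding shift of $\bar n_{k+1}$ is therefore $\theta_kx_k$ with $\theta_k\asymp1$. It follows that
\begin{equation}
|\delta_{k+1}-\theta_k\delta_k|\le Cd_k,\qquad\delta_k+\delta_{k+1}=(1+\theta_k)x_k .
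\end{equation}
By the first relation, each $\delta_k$ is a positive multiple of $\delta_1$ up to an error $C\max_kd_k$. Since the $\delta_k$ sum to zero, $\delta_*\le C\max_kd_k$. The second relation gives
\begin{equation}
|\sigma(\mu_k)^2-\sigma^2|\le\Big|\int_\mu^{\mu_k}\sigma(\mu')^2d\mu'\Big|\le C|x_k|\le C\delta_* .
\end{equation}
Thus, for a small constant $c_1$, all $s_k\asymp\sigma$ when $\delta_*\le c_1\sigma^2$, and all $s_k\le C\sqrt{\delta_*}$ otherwise. Equation~(\ref{cond}) now yields
\begin{equation}
M^2\le\begin{cases}C\sigma^{-(K-1)}e^{-c\delta_*/\sigma},&\delta_*\le c_1\sigma^2,\\[2pt] Ce^{-c\sqrt{\delta_*}},&\delta_*>c_1\sigma^2.\end{cases}
\end{equation}
There are $O(j^{K-2})$ configurations with $j\le\delta_*<j+1$. Hence the sum of $M^2$ over $\delta_*>t\sigma$ is at most $Ce^{-ct}+o(1)$. The kernels therefore converge in Hilbert-Schmidt norm, and $\varrho$ converges to the maximal correlation of the limit law.

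\emph{Step 5: the limit problem.} We use two classical facts. For independent pairs $(U_i,U_i')$, the maximal correlation between $(U_i)_i$ and $(U_i')_i$ is the largest of the individual ones~\cite{Wits}. For a Gaussian pair it is the absolute correlation coefficient~\cite{Lancaster}. In canonical variates, these facts show that linear functions attain the maximal correlation of Gaussian vectors. They also show that the independent labels play no role.

In the Gaussian case, the covariance of $\sum_k\varphi_k\delta_k$ and $\sum_k\psi_k\delta_k$ is proportional to the covariance of $\varphi$ and $\psi$ under the law $q$ on $\{1,\dots,K\}$. In the multinomial case, $N$ particles are placed independently with law $q$, so it suffices to consider one particle. Both cases thus reduce to functions $\varphi,\psi$ on $\{1,\dots,K\}$, where $\varphi_{k+1}=\varphi_k$ for odd $k$ and $\psi_{k+1}=\psi_k$ for even $k$.

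Every jump of $\varphi$ is then an equal jump of $\varphi-\psi$, and these jumps occur on disjoint pairs of indices. Consequently,
\begin{equation}
\Var_q\varphi\le\Big(\sum_k|\varphi_k-\psi_k|\Big)^2\le\Big(\sum_k\frac1{q_k}\Big)\mathbb E_q|\varphi-\psi|^2\le CK^2\,\mathbb E_q|\varphi-\psi|^2,
\end{equation}
with $C$ independent of $K$. So $1-\varrho^2\ge c/K^2$ in the limit. This proves Eq.~(\ref{classical}) and the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T2}]
Let $D_I(X)=\sum_a\|[A_a,X]\|_G^2$, summed over the $A_a$ supported in $I$. Let $\tau(L)$ be the smallest constant such that
\begin{equation}
\dist(X,V_{[1,\ell]})^2\le\tau(L)\,D_{[1,\ell]}(X)
\label{poincare}
\end{equation}
for all chains in our class of length $\ell\le L$ and all operators $X$. It is finite, because the two sides have the same kernel and $\|\cdot\|_G$ is within a factor $e^{CL}$ of the Hilbert-Schmidt norm.

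Let $I$ be an interval in a longer chain. Cutting its two ends changes the norm by a bounded factor and makes it a tensor product. An inequality between quadratic forms on one factor extends to the product. Hence
\begin{equation}
\dist(X,V_I)^2\le C\,\tau(|I|)\,D_I(X).
\label{local}
\end{equation}

Both sides of Eq.~(\ref{poincare}) are sums over the components $P_NXP_{N'}$, so we treat these separately. If $N\ne N'$, then
\begin{equation}
\|X\|_G^2\le\|[\hN,X]\|_G^2\le L\sum_j\|[n_j,X]\|_G^2 .
\end{equation}
If $N=N'$, we combine Lemma~\ref{Lblock} with Eq.~(\ref{local}). Each $J_k$ has at most $4L/K$ sites, and each site lies in at most four of them. Altogether,
\begin{equation}
\tau(L)\le\max\{\tau(L_K),\;L,\;C_1K^2\tau(4L/K)\},
\end{equation}
with $C_1$ independent of $K$. Choose $K$ so large that $C_1K^2(4/K)^{2+\varepsilon}\le1$. Induction on $L$ gives $\tau(L)\le C_\varepsilon L^{2+\varepsilon}$.

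Finally we pass from commutators to the Lindbladian, a comparison also used in Ref.~\cite{BC}. Let $X$ act on the sector and have zero mean. Time evolution preserves the mean and the norm, so
\begin{equation}
\sum_a\|[A_a(u),X]\|_\beta^2=\sum_a\|[A_a,X(-u)]\|_\beta^2\ge\|X\|_\beta^2/\tau(L).
\end{equation}
Since $\int du/\cosh2\pi u=\frac12$, Eq.~(\ref{dirichlet}) gives $\Delta\ge\Gamma/[2\tau(L)]$.
\end{proof}

\section{Energy window and upper bound on the gap}\label{appE}

We restore $\beta$. The estimates below are needed only for large $L$, since bounded sizes can be absorbed into the constants. Cut the chain in the middle, and choose $\mu$ so that the cut chain has mean particle number $N$. By Lemmas~\ref{Lcut} and \ref{Lnum}, the uncut state $\propto e^{-\beta H+\mu\hN}$ satisfies
\begin{equation}
{\rm Prob}(\hN=N)\ge c/s,\qquad s^2\asymp\min(N,L-N).
\label{sector}
\end{equation}
Conditioning this state on $\hN=N$ gives $\rho_\beta$.

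\begin{proof}[Proof of Theorem~\ref{T1}(ii) and (iii)]
Lemma~\ref{Lclust}, used with $\beta_0+1$ in place of $\beta_0$, gives $\partial_\beta^2\ln\Tr\,e^{-\beta H+\mu\hN}=\Var\,H\le CL$. With $E'$ the grand-canonical mean energy, it follows that $\av{e^{t(H-E')}}\le e^{Ct^2L}$ for $|t|\le1$. Since $\|H\|\le L$, the Chernoff bound and Eq.~(\ref{sector}) show that in $\rho_\beta$,
\begin{equation}
{\rm Prob}(|H-E'|\ge x)\le C\sqrt L\,e^{-cx^2/L}\qquad\text{for all }x\ge0 .
\end{equation}
Integrating gives $|Le_\beta-E'|\le x_0=C\sqrt{L\ln L}$. This proves (ii) for $\delta L\ge2x_0$. For smaller $\delta$, the bound in (ii) exceeds one once $c$ is small enough.

For $\beta>0$, the free energy is at most $Le_{\min}$ and the entropy is at most $L\ln2$. Hence $e_\beta\le e_{\min}+(\ln2)/\beta$. Likewise $e_{-\beta}\ge e_{\max}-(\ln2)/\beta$. Continuity in $\beta$ proves (iii).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T2}]
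Take $X=\sum_j\varphi_jn_j$, where $\varphi_j$ equals $1$ on the first third of the chain, equals $0$ on the last third, and is linear in between.

Cut the chain into these thirds and condition on the configuration of the middle one. Requiring $\hN=N$ and $X$ in a given unit interval leaves at most two choices for the pair of outer particle numbers. By Lemma~\ref{Lnum}(b), this event has grand-canonical probability at most $C/s^2$. By Eq.~(\ref{sector}), every unit interval then has probability at most $C/s$ in $\rho_\beta$. Hence $\Var\,X\ge c_\nu L$.

A number-conserving operator $Y$ on $m$ consecutive sites obeys $\|[Y,X]\|\le Cm^2\|Y\|/L$, because a constant may be subtracted from $\varphi$. In particular $\|[H,X]\|\le C$. Duhamel's formula and H\"older's inequality give $\|[\rho_\beta^{1/2},X]\|_2\le\frac12|\beta|\,\|[H,X]\|\le C$. Therefore
\begin{equation}
\|X-\Tr\rho_\beta X\|_\beta^2=\Var\,X-\tfrac12\|[\rho_\beta^{1/2},X]\|_2^2\ge c_\nu L .
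\end{equation}
Writing $A_a(u)$ as a telescoping sum of its truncations and using (L3) gives $\|[A_a(u),X]\|\le C(1+|u|)^3/L$. Equation~(\ref{dirichlet}) is thus at most $C\Gamma/L$, and $\Delta\le C_\nu\Gamma/L^2$.
\end{proof}

\end{document}
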